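\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\begin{document}

\title[Rota's Basis Conjecture]{A short proof of a linear bound for Rota's Basis Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short deterministic proof that any $n$ disjoint bases of a rank-$n$ matroid have at least $n/4$ disjoint transversal bases. For every $n\ge 2$, this implies the bound of order $n/\log n$ due to Dong and Geelen.
\end{abstract}
\maketitle

\section{Introduction}

Let $S_1,\dots,S_n$ be disjoint sets in a matroid of rank $n$. A basis $T$ is a \emph{transversal basis} of $(S_1,\dots,S_n)$ if $|T\cap S_i|=1$ for every $i$. The following conjecture is recorded by Huang and Rota~\cite{HR}.

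\begin{conjecture}[Rota's Basis Conjecture]
Every collection of $n$ disjoint bases of a rank-$n$ matroid has $n$ disjoint transversal bases.
\end{conjecture}

Geelen and Webb~\cite{GW} found about $\sqrt n$ disjoint transversal bases. Dong and Geelen~\cite[Theorem~1.2]{DG} raised this to $\floor*{\frac{n}{6\ceil{\log n}}}$ for all $n\ge 2$, where the logarithm is natural. We prove a stronger bound by a simpler argument.

\begin{theorem}\label{thm:main}
Every collection of $n$ disjoint bases of a rank-$n$ matroid has at least $\ceil{n/4}$ disjoint transversal bases.
\end{theorem}

When $n\ge 2$, both $6\ceil{\log n}$ and $7\log n$ exceed $4$. So Theorem~\ref{thm:main} implies the main theorem of~\cite{DG}, as well as the bound $\frac{n}{7\log n}$ in the abstract of that paper. The proof in~\cite{DG} samples random subsets of the bases, and it needs a coupling argument, estimates for a binomial sum, and a computer check for small $n$. None of these is needed here.

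Better constants are known for large $n$. Buci\'c, Kwan, Pokrovskiy and Sudakov~\cite{BKPS} obtained $(\frac12-o(1))n$ disjoint transversal bases, and Montgomery and Sauermann~\cite{MS} obtained $(1-o(1))n$. A remark in~\cite{BKPS} gives a shorter route to a weaker linear bound, but that route still uses cascades of exchanges among partial transversals and a recurrence for their growth. We make no exchanges: the transversal bases are chosen one at a time and never altered.

The idea is to set some bases aside at the start and to release two of them at each step. Fix disjoint bases $B_1,\dots,B_n$ of a rank-$n$ matroid. For each integer $p$ with $1\le p<n/2$, take any $n-p$ elements of $B_p$ and extend them to a basis $R_p$ by adding $p$ elements of $B_{n-p}$. The pairs $\{p,n-p\}$ are disjoint, and hence so are the bases $R_p$. The set withheld at step $j\ge 0$ is
\[
W_j=\bigcup_{2j<p<n/2}R_p .
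\]
By construction,
\begin{equation}\label{eq:reserve}
|B_i\cap W_j|\le n-i\qquad\text{for all } i\in\{1,\dots,n\}.
\end{equation}
The next lemma, which we prove in Section~\ref{sec:details}, says that step $j$ succeeds whatever choices were made before it.

\begin{lemma}\label{lem:step}
Let $j$ be an integer with $0\le j<n/4$, and let $T_0,\dots,T_{j-1}$ be transversal bases of $(B_1,\dots,B_n)$ such that $T_h\cap W_h=\emptyset$ for each $h<j$. Then $(B_1,\dots,B_n)$ has a transversal basis $T_j$ disjoint from $T_0\cup\dots\cup T_{j-1}\cup W_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:step} for $j=0,1,\dots,\ceil{n/4}-1$ in turn.
\end{proof}

The only result that we quote is the classical theorem of Rado~\cite{R}, which was applied to this problem in both~\cite{GW} and~\cite{DG}. Reserving elements for later use is also a familiar device; a random reserve is used in~\cite{MS}. Our contribution is the choice of the bases $R_p$ and the schedule for releasing them.

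\begin{theorem}[Rado's Theorem]
In a matroid of rank $n$ with rank function $r$, disjoint sets $S_1,\dots,S_n$ have a transversal basis exactly when every $X\subseteq\{1,\dots,n\}$ satisfies $r\bigl(\bigcup_{i\in X}S_i\bigr)\ge |X|$.
\end{theorem}

We verify each of these inequalities by exhibiting $|X|$ available elements in a single basis. That basis is one of the $B_i$ when $X$ is small, and a recently released $R_p$ when $X$ is large.

\section{Technical details}\label{sec:details}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
For $i\in\{1,\dots,n\}$, let
\[
S_i=B_i-(T_0\cup\dots\cup T_{j-1}\cup W_j),
\]
and let $X$ be a nonempty subset of $\{1,\dots,n\}$. By Rado's Theorem, it is enough to find an independent set of size at least $|X|$ in $\bigcup_{i\in X}S_i$.

\medskip
\noindent\emph{Case 1: $|X|\le n-j$.}
Each $S_i$ is independent, and $T_0\cup\dots\cup T_{j-1}$ contains at most $j$ elements of $B_i$. If some $i\in X$ satisfies $i\le j$, then $B_i$ is disjoint from $W_j$, so $|S_i|\ge n-j\ge |X|$. Otherwise the largest $i\in X$ is at least $j+|X|$, and~\eqref{eq:reserve} gives $|S_i|\ge i-j\ge |X|$.

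\medskip
\noindent\emph{Case 2: $|X|=n-d$, where $0\le d<j$.}
The $d+1$ integers $p\in\{2j-d,\dots,2j\}$ all satisfy $1\le p<n/2$. The corresponding pairs $\{p,n-p\}$ are disjoint and $X$ omits only $d$ indices, so we can fix one such $p$ with $\{p,n-p\}\subseteq X$. Since $p\le 2j$, the basis $R_p$ is disjoint from $W_j$.

Suppose that $T_h$ meets $R_p$, where $h<j$. As $T_h$ avoids $W_h$, we have $2h\ge p\ge 2j-d$, and so $1\le j-h\le d/2$. Thus at most $d/2$ of $T_0,\dots,T_{j-1}$ meet $R_p$. Each of them contains at most two elements of $R_p$, because $R_p\subseteq B_p\cup B_{n-p}$. Therefore at least $n-d=|X|$ elements of the basis $R_p$ lie in $S_p\cup S_{n-p}$.
\end{proof}

\end{document}
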